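\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}

\title{Gordian adjacency for torus knots via lattice points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gordian distance, unknotting number, torus knots, lattice points, adjacency}

\begin{document}

\begin{abstract}
Feller proved that the torus knot $T(n,m)$ occurs in a minimal unknotting sequence for $T(a,b)$ whenever $n\leq a$ and $m\leq b$. We give a short proof, using one explicit family of closed curves in $S^3$ indexed by line segments in the plane. The curve undergoes one crossing change each time the segment passes a lattice point. The same family bounds the Gordian distance between any two positive torus knots. It also shortens the proof of Feller's criterion for $T(2,n)$ to be Gordian adjacent to $T(3,m)$.
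\end{abstract}

\maketitle

\section{Introduction}

For knots $K_1$ and $K_2$ in $S^3$, write $d_G(K_1,K_2)$ for their \emph{Gordian distance}, the least number of crossing changes that turn one into the other. The distance from $K$ to the unknot is the \emph{unknotting number} $u(K)$. By the triangle inequality, $u(K_2)-u(K_1)$ is a lower bound for $d_G(K_1,K_2)$.

\begin{definition}[\cite{Feller}]
If this lower bound is attained, we write $K_1\leq_G K_2$ and call $K_1$ \emph{Gordian adjacent} to $K_2$.
\end{definition}

For coprime positive integers $a$ and $b$, the \emph{torus knot} $T(a,b)$ is the curve
\[
t\mapsto \tfrac{1}{\sqrt2}\left(e^{2\pi i at},e^{2\pi i bt}\right),\qquad t\in\R/\Z,
\]
in the unit sphere $S^3\subset\C^2$. Our main purpose is to give a simple proof of the first of the following two theorems. We also prove the second.

\begin{theorem}[{\cite[Theorem 2]{Feller}}]\label{thm:main}
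For torus knots $T(n,m)$ and $T(a,b)$, the inequalities $n\leq a$ and $m\leq b$ imply $T(n,m)\leq_G T(a,b)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 3]{Feller}}]\label{thm:23}
Torus knots $T(2,n)$ and $T(3,m)$ satisfy $T(2,n)\leq_G T(3,m)$ exactly when $3n\leq 4m+1$.
\end{theorem}

All of these adjacencies come from one statement about the lattice triangles
\[
\Delta(a,b)=\left\{(p,q)\in\Z_{>0}^2\;\middle|\;\frac pa+\frac qb<1\right\}.
\]

\begin{theorem}\label{thm:lattice}
The Gordian distance between torus knots $T(n,m)$ and $T(a,b)$ is at most the number of points that lie in exactly one of $\Delta(n,m)$ and $\Delta(a,b)$. If $\Delta(n,m)\subseteq\Delta(a,b)$, then $T(n,m)\leq_G T(a,b)$.
\end{theorem}

To prove it, we define a closed curve $K(x,y)$ for all \emph{real} $x,y>0$, which is the torus knot $T(x,y)$ when $x$ and $y$ are coprime integers. Its double points correspond to the lattice points on the open segment from $(0,y)$ to $(x,0)$. We then move the segment and count the lattice points it passes.

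In \cite{Feller}, Theorem~\ref{thm:main} is derived from an unknotting lemma for curves in the thickened torus, an inductive reduction of the parameters, and a sequence of crossing changes and destabilizations of braids. The adjacencies of Theorem~\ref{thm:23} require a separate braid calculation there. Bell, Luo, Seaton, and Serra \cite{BLSS} found further adjacencies, also by manipulating braid words. The proof of Theorem~\ref{thm:main} below uses no diagrams, braids, induction, or case distinction. Its one non-elementary input is the value of the unknotting numbers that occur in the statement,
\begin{equation}\label{eq:milnor}
u(T(a,b))=\frac{(a-1)(b-1)}{2}.
\end{equation}
This is the Milnor conjecture, proved by Kronheimer and Mrowka \cite{KM}. As in \cite{Feller}, it serves only to recognize the number of crossing changes performed as $u(T(a,b))-u(T(n,m))$.

\begin{remark}
Describing knots by arcs in the plane that avoid the lattice is an established idea. The closest work is that of Galashin and Lam \cite{GL}. Their \emph{monotone knots} in the thickened torus consist of a vertical segment and an ascending arc over a plane curve that joins two lattice points. Straight segments give torus knots, and curves passing above, below, and through a lattice point satisfy a skein relation. Caprau, Gonz\'alez, Hogancamp, and Mazin \cite{CGHM} index these knots, viewed in $S^3$, by partitions, and they study the partitions cut out by arbitrary lines. Fr\'{\i}as \cite{Frias} uses a similar two-arc position for general $(1,1)$-knots, and Greene, Lewallen, and Vafaee \cite[Section 3]{GLV} sweep straight arcs between lattice points to obtain isotopies of $1$-bridge braids.

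Our curves are a variant of monotone knots. We let the two arcs meet on the cores of the two solid tori, so that the ends of the segment can slide freely along the axes. What we add is this explicit family and its application to Gordian adjacency, which to our knowledge has not been made before. No result from these four papers is used.
\end{remark}

Section~\ref{sec:examples} illustrates Theorem~\ref{thm:lattice}. Section~\ref{sec:proof}, which does not depend on it, contains the whole proof of Theorems~\ref{thm:main} and~\ref{thm:lattice}. In Section~\ref{sec:signatures} we complete the proof of Theorem~\ref{thm:23}.

\section{Examples of nested lattice triangles}\label{sec:examples}

For coprime $a,b$ and $0<p<a$, the $p$-th column of $\Delta(a,b)$ consists of the points $(p,q)$ with $1\leq q\leq\lfloor b(a-p)/a\rfloor$. Applying Theorem~\ref{thm:lattice} therefore amounts to comparing the heights of columns.

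\begin{example}\label{ex:23}
Let $n=2k+1$. The set $\Delta(2,n)$ is a single column of height $k$. It lies in $\Delta(3,m)$ exactly when $k<\frac{2m}{3}$, that is, when $3n\leq 4m+1$. This gives all the adjacencies in Theorem~\ref{thm:23}.
\end{example}

\begin{example}
Let $k\geq1$ and $0<p<n$. The $p$-th column of $\Delta(n,n^2k+1)$ has height $kn(n-p)$, and that of $\Delta(n+1,(n^2-1)k+1)$ has height $k(n-1)(n+1-p)$. The second height exceeds the first by $k(p-1)\geq0$. We recover the adjacency
\[
T(n,n^2k+1)\leq_G T(n+1,(n^2-1)k+1)
\]
of \cite{BLSS}.
\end{example}

Inclusion of the triangles is not necessary for adjacency. Indeed, $T(2,9)\leq_G T(4,5)$ by \cite[Lemma 4.10]{BLSS}, although no row or column of $\Delta(4,5)$ has four points.

\section{Sweeping across the lattice and proof of Theorem~\ref{thm:main}}\label{sec:proof}

For $(\alpha,\beta)\in\R^2/\Z^2$ and a \emph{height} $h\in[0,1]$, put
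\[
\Phi(\alpha,\beta,h)=\left(\cos\left(\tfrac{\pi h}{2}\right)e^{2\pi i\alpha},\ \sin\left(\tfrac{\pi h}{2}\right)e^{-2\pi i\beta}\right)\in S^3.
\]
The map $\Phi$ takes $\R^2/\Z^2\times(0,1)$ diffeomorphically onto the complement of the two coordinate circles. At height $0$ it does not depend on $\beta$, and at height $1$ it does not depend on $\alpha$. Hence, for all real $x,y>0$, both of the arcs
\begin{equation}\label{eq:arcs}
A(t)=\Phi\big(xt,\,y(1-t),\,t\big)\quad\text{and}\quad B(t)=\Phi(0,0,t),\qquad t\in[0,1],
\end{equation}
run from $(1,0)\in S^3$ to $(0,1)\in S^3$. Let $K(x,y)$ be the closed curve that they form.

The arcs are not tangent at their common ends. At $t=0$ the first complex coordinate has derivative $2\pi ix$ along $A$ and $0$ along $B$, and at $t=1$ the second has derivative $2\pi iy$ along $A$ and $0$ along $B$. The two corners can thus be rounded off, continuously in $(x,y)$, and we ignore them from now on.

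Each arc visits each height once. A double point of $K(x,y)$ is therefore a solution of $A(t)=B(t)$ with $0<t<1$, and this equation says that $(xt,y(1-t))\in\Z^2$. So \emph{the double points of $K(x,y)$ correspond bijectively to the lattice points on the open segment}
\[
L(x,y)=\left\{(\alpha,\beta)\in\R_{>0}^2\;\middle|\;\frac{\alpha}{x}+\frac{\beta}{y}=1\right\}.
\]

\begin{lemma}\label{lem:torus}
Let $a$ and $b$ be coprime positive integers. Then $L(a,b)$ contains no lattice point, $\Delta(a,b)$ has $\frac12(a-1)(b-1)$ elements, and $K(a,b)$ is isotopic to $T(a,b)$.
\end{lemma}

\begin{proof}
A lattice point $(p,q)$ on $L(a,b)$ would satisfy $pb+qa=ab$ and $0<p<a$, which is impossible since the equation forces $a\mid p$. Consequently, the involution $(p,q)\mapsto(a-p,b-q)$ of $\{1,\dots,a-1\}\times\{1,\dots,b-1\}$ exchanges $\Delta(a,b)$ with its complement. This proves the first two claims.

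For the third, replace the height $t$ by $\varepsilon+(1-2\varepsilon)t$ in both arcs \eqref{eq:arcs}, and let $\varepsilon$ grow from $0$ to $\frac14$. The arcs keep common ends because $(0,b)$ and $(a,0)$ lie in $\Z^2$. Their interiors stay disjoint because $L(a,b)$ misses $\Z^2$. So this is an isotopy. The resulting simple closed curve lies in the embedded annulus
\[
\{\Phi(at,-bt,h)\mid t\in\R/\Z,\ 0<h<1\}
\]
and goes around it once. It is therefore isotopic to the core $h=\frac12$ of the annulus, which is $T(a,b)$.
\end{proof}

It remains to move one segment to another, as in Figure~\ref{fig:sweep}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\fill[gray!20] (0,3)--(0,4)--(3,0)--(2,0)--cycle;
\draw[->] (0,0)--(3.8,0) node[right] {$\alpha$};
\draw[->] (0,0)--(0,4.6) node[above] {$\beta$};
\foreach \p in {1,2,3} {\foreach \q in {1,2,3,4} {\fill (\p,\q) circle (1.4pt);}}
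\draw[thick] (0,3) node[left] {$3$} -- (2,0) node[below] {$2$};
\draw[thick] (0,4) node[left] {$4$} -- (3,0) node[below] {$3$};
\draw (1,2) circle (4pt);
\draw (2,1) circle (4pt);
\end{tikzpicture}
\caption{On its way from $L(2,3)$ to $L(3,4)$ the segment passes two lattice points (circled). They give two crossing changes that turn $T(2,3)$ into $T(3,4)$.}
\label{fig:sweep}
\end{figure}

\begin{proof}[Proof of Theorems~\ref{thm:lattice} and~\ref{thm:main}]
For $s\in[0,1]$, define $x_s,y_s>0$ by
\[
\frac1{x_s}=\frac{1-s}{n}+\frac sa,\qquad \frac1{y_s}=\frac{1-s}{m}+\frac sb .
\]
By Lemma~\ref{lem:torus}, the family $K(x_s,y_s)$ leads from $T(n,m)$ to $T(a,b)$. It is an isotopy as long as $L(x_s,y_s)$ contains no lattice point.

A point $(p,q)\in\Z_{>0}^2$ lies on $L(x_s,y_s)$ exactly when
\[
f(s)=\frac p{x_s}+\frac q{y_s}-1
\]
vanishes. The function $f$ is affine, and it is nonzero at $0$ and $1$ by Lemma~\ref{lem:torus}. So it has a zero in $[0,1]$ if and only if $f(0)$ and $f(1)$ have opposite signs, that is, if and only if $(p,q)$ lies in exactly one of $\Delta(n,m)$ and $\Delta(a,b)$. In that case the zero is unique and simple.

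Consider the corresponding double point in the local coordinates $(\alpha,\beta,h)$. There $B$ is the vertical line over $(p,q)$, and $A$ is a non-vertical straight line in the vertical plane over $L(x_s,y_s)$. Since the zero of $f$ is simple, this plane moves across $B$ with nonzero speed. Thus $A$ passes transversally through $B$, which is one crossing change. If several lattice points are met at the same time, their double points have different heights, so these crossing changes take place in disjoint balls. This proves the bound in Theorem~\ref{thm:lattice}.

If $\Delta(n,m)\subseteq\Delta(a,b)$, then this bound, Lemma~\ref{lem:torus}, and \eqref{eq:milnor} give
\[
d_G(T(n,m),T(a,b))\leq\#\Delta(a,b)-\#\Delta(n,m)=u(T(a,b))-u(T(n,m)).
\]
The reverse inequality is the triangle inequality, so $T(n,m)\leq_GT(a,b)$.

Finally, if $n\leq a$ and $m\leq b$, then $\frac pa+\frac qb\leq\frac pn+\frac qm$ for all $p,q>0$. Hence $\Delta(n,m)\subseteq\Delta(a,b)$, and Theorem~\ref{thm:main} follows.
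\end{proof}

\section{A signature obstruction and proof of Theorem~\ref{thm:23}}\label{sec:signatures}

Example~\ref{ex:23} provides the adjacencies in Theorem~\ref{thm:23}, and we now show that there are no others. We follow Feller's idea of comparing Levine--Tristram signatures \cite[Section 4]{Feller}. The change is that a single choice of the parameter replaces his case analysis. Alishahi and Eftekhary \cite{AE} gave another proof of this direction, by knot Floer homology.

Let $\theta\in(0,1)$ and $\omega=e^{2\pi i\theta}$. For a knot $K$ with Seifert matrix $V$, let $\sigma_\theta(K)$ be the signature of $(1-\omega)V+(1-\overline\omega)V^T$. We choose the sign of Seifert forms so that the positive Hopf band has matrix $(1)$. Two published results are needed.

The first is the signature formula for torus knots \cite{Litherland}; see also \cite{GG}. For irrational $\theta$, each pair of integers $(p,q)$ with $0<p<a$ and $0<q<b$ contributes $1$ to $\sigma_\theta(T(a,b))$ if $\theta<\frac pa+\frac qb<\theta+1$, and $-1$ otherwise. Using the involution $(p,q)\mapsto(a-p,b-q)$, we can write this as
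\begin{equation}\label{eq:signature}
\tfrac12\sigma_\theta(T(a,b))=\tfrac12(a-1)(b-1)-N(\theta)-N(1-\theta),
\end{equation}
where $N(c)$ counts the points $(p,q)\in\Z_{>0}^2$ with $\frac pa+\frac qb<c$.

The second concerns the invariant $\tau$ of Ozsv\'ath and Szab\'o \cite[Corollaries 1.5 and 1.7]{OS}. It satisfies $\tau(T(a,b))=\frac12(a-1)(b-1)$, and $0\leq\tau(K_+)-\tau(K_-)\leq1$ whenever $K_-$ results from $K_+$ by making a positive crossing negative.

\begin{lemma}[Feller]\label{lem:monotone}
If $T_1$ and $T_2$ are positive torus knots with $T_1\leq_GT_2$, then $\sigma_\theta(T_1)\leq\sigma_\theta(T_2)$ for all $\theta\in(0,1)$.
\end{lemma}

\begin{proof}
By \eqref{eq:milnor}, there is a sequence of $\tau(T_2)-\tau(T_1)$ crossing changes from $T_2$ to $T_1$. Each of them must lower $\tau$, so each makes a positive crossing negative. It thus suffices to show that $\sigma_\theta(K_-)\leq\sigma_\theta(K_+)$.

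Apply Seifert's algorithm to diagrams of $K_+$ and $K_-$ that differ at one crossing. The two surfaces differ by a full twist in one band. Their Seifert matrices therefore satisfy $V_+=V_-+vv^T$, where the vector $v$ records the signed number of times each basis curve runs through the band. The Hermitian matrices differ by $(2-\omega-\overline\omega)vv^T$. This matrix is positive semidefinite, so adding it cannot lower the signature.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:23}]
Write $n=2k+1$ and suppose that $T(2,n)\leq_GT(3,m)$. In view of Example~\ref{ex:23}, we only have to show that $k<\frac{2m}{3}$, and we may assume $k\geq1$. Comparing unknotting numbers gives $k\leq m-1$, so $m\geq2$ and $n<2m$.

Let $r$ be the integer nearest to $\frac m6$. Since $3\nmid m$, we have $|r-\frac m6|\leq\frac13$, and hence $0\leq r\leq\lfloor\frac m3\rfloor$. Choose an irrational $\varepsilon\in(0,\frac16)$ and put
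\[
\theta=\frac13+\frac{r+\varepsilon}{m}.
\]
Then $\frac13<\theta<\frac23$ and $|\theta-\frac12|<\frac1{2m}<\frac1n$.

For $T(2,n)$, both $\theta$ and $1-\theta$ are less than $\frac12+\frac1n$, so $N(\theta)=N(1-\theta)=0$. For $T(3,m)$, only points with $p=1$ are counted, and the conditions on $q$ are $q<r+\varepsilon$ and $q<\frac m3-r-\varepsilon$, respectively. So $N(\theta)=r$ and $N(1-\theta)=\lfloor\frac m3\rfloor-r$. Now \eqref{eq:signature} and Lemma~\ref{lem:monotone} give
\[
k=\tfrac12\sigma_\theta(T(2,n))\leq\tfrac12\sigma_\theta(T(3,m))=m-1-\left\lfloor\frac m3\right\rfloor<\frac{2m}{3}.\qedhere
\]
\end{proof}

\end{document}
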